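\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}_1(\mathbb{R})}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Counting Crossings: A Short Proof of the Fluid Limit\\ for Jumping Particles with an Attractive Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the fluid limit theorem of Bal\'azs, R\'acz and T\'oth for particles that jump forward at rates determined by their displacement from the center of mass. Written for distribution functions, the mean field equation is an ordinary differential equation whose right hand side is Lipschitz in $L^1$, and the particle system solves it up to a small error. One application of Gr\"onwall's lemma then yields existence, uniqueness and convergence together. The proof needs only a first moment of the jump length, and only one of the three original assumptions on the initial configuration. A rate of convergence is also obtained.
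\end{abstract}

\section{Introduction}

A group of randomly moving individuals can stay together if those at the back move more often than those at the front. Bal\'azs, R\'acz and T\'oth \cite{BRT} proposed a model of this effect, with herds and competing prices in mind: $n$ particles make random forward jumps on the line, each at a rate that is a function $w$ of its signed distance from the center of mass. Their main theorem says that, for bounded $w$ with bounded derivative, the empirical measure converges as $n\to\infty$ to the unique solution of a deterministic \emph{mean field equation}. The purpose of this paper is to prove that theorem by elementary means.

The argument in \cite{BRT} proceeds by compactness. Tightness of measure-valued paths is established in the Wasserstein topology, for which a criterion of Perkins has to be extended. Limit points are then identified through martingales, and uniqueness is proved in a second, stronger metric. Banerjee, Budhiraja and Imon \cite{BBI} carried out the same three steps in the much harder case of unbounded $w$, and Banerjee and Nguyen \cite{BN} did so for a related model with two types of particles.

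The other established route to such limits is to couple the particles with independent copies of a nonlinear Markov process; see Sznitman \cite{Sz} and, for jump processes, Graham \cite{Gr} and Andreis, Dai Pra and Fischer \cite{ADF}. There one represents the dynamics by Poisson-driven stochastic equations, constructs the nonlinear process as a fixed point, couples the initial conditions and the trajectories, and applies a Wasserstein law of large numbers to the independent copies. To reach the theorem of \cite{BRT}, one must also rule out solutions of the mean field equation that do not come from the nonlinear process.

We use neither route. Instead we count, for each point $x$, the particles that have jumped across $x$. The proof rests on two observations.
\begin{itemize}
\item A particle at $y$ that jumps by $z$ crosses the points of $[y,y+z)$. Hence the rate of crossings, as a function of $x$, is an average of rectangles. Shifting a rectangle changes it little in $L^1$, so this rate is a Lipschitz function of the distribution of the particles.
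\item No particle crosses $x$ twice. Hence the fraction of particles that have crossed $x$ differs from its compensator by a martingale of variance at most $1/n$.
\end{itemize}
On the line, the Wasserstein distance is the $L^1$ distance of distribution functions. Both observations therefore give estimates in the very metric in which the theorem is stated, and Gr\"onwall's lemma finishes the proof.

Several ingredients are borrowed. Comparing a Markov process with a differential equation by the inequalities of Doob and Gr\"onwall is the method of Kurtz \cite{Ku}; Barbour and Luczak \cite{BaL} developed it in weighted $\ell^1$ spaces for populations with countably many types. Obtaining a solution as the limit of approximate solutions is classical, see Coddington and Levinson \cite[Chapter 1]{CL}. The $L^1$ distance between solutions is a main tool for the model with rank-dependent rates in Greenberg, Shenker and Stolyar \cite{GSS} and Stolyar \cite{St}. Estimating an empirical distribution function by its variance in the bulk and by its mean in the tails is familiar for independent samples, see Bobkov and Ledoux \cite{BoL}. Finally, our Lipschitz bound plays the role of the $L^1$ condition of \cite{Gr}, and its closest relative is the uniqueness estimate \cite[Theorem 6.14]{BRT}, which has the same constant. That estimate is in a metric dominating total variation, in which empirical measures need not converge. Our point is that a single estimate in the weaker metric applies to the particle system as well as to its limit, and so replaces all three steps.

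Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. The complete proof of the fluid limit is in Section \ref{sec:fluid}. Section \ref{sec:rate}, which that proof does not use, extracts a rate of convergence.

\section{The model}\label{sec:model}

Fix a \emph{jump rate function} $w:\R\to\R$ and a random \emph{jump length} $Z$. Throughout the paper we assume that, for some finite constants $a$ and $a'$,
\begin{equation}\label{eq:standing}
0\le w\le a,\qquad |w(x)-w(y)|\le a'|x-y|\quad(x,y\in\R),\qquad Z\ge0,\qquad \E Z=1.
\end{equation}
We write $\langle f,P\rangle$ or $\langle f(x),P\rangle$ for the integral of $f$ against a measure $P$. For particles located at $x_1(t),\dots,x_n(t)\in\R$, the \emph{empirical measure} and the \emph{center of mass} are
\[
\mu_n(t)=\frac1n\sum_{i=1}^n\delta_{x_i(t)},\qquad m_n(t)=\langle x,\mu_n(t)\rangle.
\]
The configuration evolves as a Markov jump process in which particle $i$ jumps at rate $w(x_i(t)-m_n(t))$, advancing by a fresh independent copy of $Z$ each time. The total rate is at most $na$, so the process does not explode. We take its paths to be right-continuous. The initial configuration may be random and may depend on $n$, and no independence or exchangeability is required of it.

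\section{Results}\label{sec:results}

Let $\PP$ be the set of probability measures $P$ on $\R$ with $\langle|x|,P\rangle<\infty$, equipped with the 1-Wasserstein metric
\[
d_1(P,Q)=\inf\left\{\E|Y-Y'|:\ Y\sim P,\ Y'\sim Q\right\}.
\]
Let $C_b$ denote the bounded continuous functions on $\R$. By a \emph{path} we mean a map $\mu:[0,\infty)\to\PP$ such that $t\mapsto\langle f,\mu(t)\rangle$ is measurable for each $f\in C_b$. A path is thus a probability kernel, which makes all integrands below jointly measurable. For a path $\mu$ with mean $m(s)=\langle x,\mu(s)\rangle$, put
\begin{equation}\label{eq:A}
A_{t,f}(\mu)=\langle f,\mu(t)\rangle-\langle f,\mu(0)\rangle-\int_0^t\big\langle\big(\E f(x+Z)-f(x)\big)\,w(x-m(s)),\,\mu(s)\big\rangle\,ds.
\end{equation}
As in \cite{BRT}, the \emph{mean field equation} is the requirement that
\begin{equation}\label{eq:mf}
A_{t,f}(\mu)=0\qquad\text{for all }t\ge0\text{ and all }f\in H:=\{f\in C_b:|f|\le1\}\cup\{Id\},
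\end{equation}
where $Id(x)=x$. Our measurability convention excludes no solutions, because \eqref{eq:mf} forces $\langle f,\mu(t)\rangle$ to be continuous in $t$.

\medskip
\textbf{Assumption A.} There is a deterministic $\nu\in\PP$ such that $d_1(\mu_n(0),\nu)\to0$ in probability.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:standing} and Assumption A hold. Then the mean field equation \eqref{eq:mf} has exactly one solution $\mu$ with $\mu(0)=\nu$. This solution is continuous, and for every $T\ge0$
\begin{equation}\label{eq:conv}
\sup_{0\le t\le T}d_1(\mu_n(t),\mu(t))\to0\qquad\text{in probability as }n\to\infty.
\end{equation}
In particular, $\mu_n(\cdot)$ converges weakly to $\mu(\cdot)$ in the Skorohod space $D([0,\infty),\PP)$.
\end{theorem}

This contains the main theorem of \cite{BRT}, which is Theorem 3.3 there. Indeed, a function with bounded derivative is Lipschitz, and Assumption A is Assumption 3 of \cite{BRT}, since weak convergence to a constant is convergence in probability. We do not need Assumptions 1 and 2 of \cite{BRT} on the size of the initial positions, the third moment of $Z$, or the monotonicity of $w$. Assumption A cannot be weakened, as it is the case $T=0$ of \eqref{eq:conv}.

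With more moments the same estimates give a rate.

\begin{corollary}\label{cor:rate}
Suppose in addition that $\E Z^3<\infty$ and $V:=\sup_n\E\langle x^2,\mu_n(0)\rangle<\infty$. Then for each $T$ there is a constant $C$, depending only on $a,a',T,V$ and $\E Z^3$, such that
\[
\E\Big(\sup_{0\le t\le T}d_1(\mu_n(t),\mu(t))^2\Big)\le C\,\E\big(d_1(\mu_n(0),\nu)^2\big)+\frac Cn.
\]
If the initial configurations are deterministic, then also $\Var m_n(t)\le C/n$ for all $t\le T$.
\end{corollary}

Rates for the first moment of the error are known from the coupling method, see e.g.\ \cite{ADF}.

\subsection{Open questions}

Our argument leaves the following questions unanswered.
\begin{itemize}
\item It is asked in \cite{BRT} how $\Var m_n(t)$ depends on $n$ and $t$. The order $1/n$ in Corollary \ref{cor:rate} is attained by $w\equiv a$, for which the variance is $at\,\E Z^2/n$. Our constant, however, grows exponentially in time. Is the true growth linear for non-increasing $w$, as the simulations reported in \cite{BRT} indicate?
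\item Can the method be localized so as to give a comparably short proof for the unbounded rates treated in \cite{BBI}?
\end{itemize}

\section{Fluid limit}\label{sec:fluid}

After fixing notation in Section \ref{sec:prelim}, we state three lemmas in Section \ref{sec:steps} and deduce Theorem \ref{thm:main} from them. The lemmas are proved in the remaining three subsections.

\subsection{Preliminaries}\label{sec:prelim}

Let $\|\cdot\|$ be the norm of $L^1(\R,dx)$. For $P\in\PP$ write $G_P(x)=P((x,\infty))$ and $m_P=\langle x,P\rangle$. We use the classical formulas
\begin{equation}\label{eq:val}
m_P-m_Q=\int_\R\big(G_P(x)-G_Q(x)\big)\,dx,\qquad d_1(P,Q)=\|G_P-G_Q\|.
\end{equation}
The first is Fubini's theorem. The second (Vallender \cite{Va}) holds because $\E|Y-Y'|=\int\E\big|\ind[Y>x]-\ind[Y'>x]\big|\,dx$ is at least $\|G_P-G_Q\|$, with equality for the quantile coupling. It implies that $(\PP,d_1)$ is complete. Indeed, if $(P_k)$ is Cauchy, then $G_{P_k}-G_{\delta_0}$ converges in $L^1$, and almost everywhere along a subsequence. So the limit has a version $G-G_{\delta_0}$ with $G$ non-increasing and right-continuous, and its integrability means that $G=G_P$ for some $P\in\PP$.

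We also use a standard fact about a counting process $N$ with $N(0)=0$ and bounded intensity $\lambda$ (see e.g.\ Br\'emaud \cite{Br}): the process $N(t)-\int_0^t\lambda(s)\,ds$ is a martingale, and its second moment at time $T$ equals $\E N(T)=\E\int_0^T\lambda(s)\,ds$.

Define the \emph{current} of $P\in\PP$ across $x$ by
\begin{equation}\label{eq:J}
J_P(x)=\E\big(w(Y-m_P)\,\ind[Y\le x<Y+Z]\big),\qquad\text{where $Y\sim P$ is independent of $Z$.}
\end{equation}
Integrating in $x$ and using $\E Z=1$ gives
\begin{equation}\label{eq:Jmass}
\|J_P\|=\langle w(x-m_P),P\rangle\le a.
\end{equation}
The mean field equation will turn out to say that $\frac{d}{dt}G_{\mu(t)}=J_{\mu(t)}$. We measure the failure of a path $\mu$ to satisfy this equation, with initial condition $\nu$, by its \emph{defect}
\begin{equation}\label{eq:defect}
\Delta_T(\mu)=\sup_{0\le t\le T}\|R^\mu_t\|,\qquad\text{where}\quad R^\mu_t(x)=G_{\mu(t)}(x)-G_\nu(x)-\int_0^tJ_{\mu(s)}(x)\,ds.
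\end{equation}

\subsection{Main steps of the proof}\label{sec:steps}

The solutions are the paths of zero defect, paths of small defect are close to each other, and the particle system has small defect. The next three lemmas make this precise.

\begin{lemma}\label{lem:equiv}
A path $\mu$ solves \eqref{eq:mf} with $\mu(0)=\nu$ if and only if $\Delta_T(\mu)=0$ for every $T$.
\end{lemma}

\begin{lemma}\label{lem:stab}
Let $c=2a+2a'$. For all $P,Q\in\PP$,
\begin{equation}\label{eq:lip}
\|J_P-J_Q\|\le c\,d_1(P,Q).
\end{equation}
Consequently, any two paths $\mu^1$ and $\mu^2$ satisfy
\begin{equation}\label{eq:stab}
\sup_{0\le t\le T}d_1(\mu^1(t),\mu^2(t))\le e^{cT}\big(\Delta_T(\mu^1)+\Delta_T(\mu^2)\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:noise}
Under Assumption A, $\Delta_T(\mu_n)\to0$ in probability for every $T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
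For each integer $k\ge1$ there is a deterministic path $\mu^k$ with $\Delta_k(\mu^k)\le1/k$: by Lemma \ref{lem:noise}, some realization of $\mu_n$ with $n$ large will do. By \eqref{eq:stab} these paths form a Cauchy sequence, uniformly on each bounded time interval. By completeness they converge in the same sense to a path $\mu$. Now \eqref{eq:val} and \eqref{eq:lip} give
\[
\Delta_T(\mu)\le\Delta_T(\mu^k)+(1+cT)\sup_{0\le t\le T}d_1(\mu^k(t),\mu(t))\xrightarrow[k\to\infty]{}0,
\]
so by Lemma \ref{lem:equiv} $\mu$ is a solution starting from $\nu$. It is continuous, since zero defect and \eqref{eq:Jmass} imply $d_1(\mu(t),\mu(s))\le a|t-s|$. Any other solution starting from $\nu$ also has zero defect, and hence equals $\mu$ by \eqref{eq:stab}. Finally, applying \eqref{eq:stab} to $\mu$ and each realization of $\mu_n$, we get
\begin{equation}\label{eq:final}
\sup_{0\le t\le T}d_1(\mu_n(t),\mu(t))\le e^{cT}\Delta_T(\mu_n),
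\end{equation}
and \eqref{eq:conv} follows from Lemma \ref{lem:noise}. The last assertion holds because locally uniform convergence implies convergence in the Skorohod topology.
\end{proof}

\subsection{The mean field equation for distribution functions}

\begin{proof}[Proof of Lemma \ref{lem:equiv}]
Since $\|R^\mu_0\|=d_1(\mu(0),\nu)$, both conditions include $\mu(0)=\nu$, so we may assume it. Fix $t$. Formula \eqref{eq:A} makes sense for every bounded Borel function $f$, and because $w$ is bounded it has the form $A_{t,f}(\mu)=\langle f,\sigma\rangle$ for a finite signed measure $\sigma$. If $f$ is the indicator of $(x,\infty)$, then $f(y+Z)-f(y)=\ind[y\le x<y+Z]$, and therefore
\[
\sigma((x,\infty))=R^\mu_t(x).
\]
In particular $R^\mu_t$ is right-continuous. A finite signed measure is determined by its values on half-lines, and also by its integrals against $C_b$. Thus
\[
\|R^\mu_t\|=0\iff\sigma=0\iff A_{t,f}(\mu)=0\text{ for all }f\in C_b\text{ with }|f|\le1.
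\]
The remaining test function imposes no further condition, as $A_{t,Id}(\mu)=\int R^\mu_t(x)\,dx$ by \eqref{eq:val} and \eqref{eq:Jmass}.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $Y\sim P$ and $Y'\sim Q$ have any joint law, and let $Z$ be independent of the pair. Put $W=w(Y-m_P)$ and $W'=w(Y'-m_Q)$. Since $|m_P-m_Q|\le\E|Y-Y'|$, we have $\E|W-W'|\le2a'\,\E|Y-Y'|$. Changing first the height of a rectangle and then its position, we see that
\[
\big\|W\ind_{[Y,Y+Z)}-W'\ind_{[Y',Y'+Z)}\big\|\le Z\,|W-W'|+2a\,|Y-Y'|.
\]
The expectations of these two rectangles are $J_P$ and $J_Q$. Hence $\|J_P-J_Q\|\le c\,\E|Y-Y'|$, and taking the infimum over joint laws proves \eqref{eq:lip}.

Next let $h(t)=d_1(\mu^1(t),\mu^2(t))$ and $\delta=\Delta_T(\mu^1)+\Delta_T(\mu^2)$, which we may assume to be finite. By \eqref{eq:val} and \eqref{eq:defect},
\[
h(t)\le\delta+\int_0^t\big\|J_{\mu^1(s)}-J_{\mu^2(s)}\big\|\,ds\qquad(0\le t\le T).
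\]
The integrand is at most $2a$ by \eqref{eq:Jmass}, so $h$ is bounded on $[0,T]$. The integrand is also at most $c\,h(s)$ by \eqref{eq:lip}, so Gr\"onwall's lemma gives $h(t)\le\delta e^{ct}$.
\end{proof}

\subsection{The defect of the particle system}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Define
\[
M_n(t,x)=G_{\mu_n(t)}(x)-G_{\mu_n(0)}(x)-\int_0^tJ_{\mu_n(s)}(x)\,ds,\qquad M_n^*(x)=\sup_{0\le t\le T}|M_n(t,x)|.
\]
(Suprema over time are measurable by right-continuity.) Then
\begin{equation}\label{eq:split}
\Delta_T(\mu_n)\le d_1(\mu_n(0),\nu)+\|M_n^*\|,
\end{equation}
so it suffices to show that $\|M_n^*\|\to0$ in probability.

Fix $x$. As all jumps go forward, $N(t)=n\big(G_{\mu_n(t)}(x)-G_{\mu_n(0)}(x)\big)$ is the number of particles that have crossed $x$ by time $t$. By \eqref{eq:J} it is a counting process with intensity $nJ_{\mu_n(t-)}(x)\le na$, and $N(T)\le n$. Thus
\[
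u(x):=\E\int_0^TJ_{\mu_n(s)}(x)\,ds=\frac1n\E N(T)\le1,
\]
and $M_n(\cdot,x)$ is a martingale with $\E\big(M_n(T,x)^2\big)=u(x)/n$. We obtain two bounds:
\begin{equation}\label{eq:two}
\E\big(M_n^*(x)^2\big)\le\frac{4u(x)}n\le\frac4n,\qquad\qquad\E M_n^*(x)\le2u(x).
\end{equation}
The first is Doob's inequality. The second holds because $M_n(\cdot,x)$ is the difference of two non-decreasing processes that start from $0$ and have mean $u(x)$ at time $T$.

We use the first bound for $|x|\le2r$ and the second for $|x|>2r$, where $r>0$. The interval $[Y,Y+Z)$ in \eqref{eq:J} lies in $[-2r,2r]$ unless $|Y|>r$ or $Z>r$. So by independence and Markov's inequality,
\[
\int_{|x|>2r}J_P(x)\,dx\le a\,\E\big(Z\ind[|Y|>r]+Z\ind[Z>r]\big)\le a\left(\frac{\langle|x|,P\rangle}r+\E\big(Z\ind[Z>r]\big)\right).
\]
Each particle jumps at rate at most $a$, by lengths of mean $1$. Hence $\E\langle|x|,\mu_n(s)\rangle\le\E\langle|x|,\mu_n(0)\rangle+aT$ for $s\le T$, and altogether
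\begin{equation}\label{eq:noise}
\E\|M_n^*\|\le\frac{8r}{\sqrt n}+2aT\left(\frac{\E\langle|x|,\mu_n(0)\rangle+aT}r+\E\big(Z\ind[Z>r]\big)\right).
\end{equation}

This holds for every initial distribution, so we may apply it to the process conditioned on the event $B_n=\{d_1(\mu_n(0),\nu)\le1\}$. On $B_n$ we have $\langle|x|,\mu_n(0)\rangle\le\langle|x|,\nu\rangle+1$. Choosing $r=n^{1/4}$ in \eqref{eq:noise} therefore gives $\E\big(\|M_n^*\|\,\big|\,B_n\big)\to0$. Since $\p(B_n)\to1$ by Assumption A, it follows that $\|M_n^*\|\to0$ in probability.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Rate of convergence}\label{sec:rate}

When more moments are available, a weight can take the place of the cutoff $r$. We keep the notation of the last proof.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Since $\int(1+x^2)^{-1}dx=\pi$, the Cauchy--Schwarz inequality and \eqref{eq:two} give
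\begin{equation}\label{eq:L2}
\E\big(\|M_n^*\|^2\big)\le\frac{4\pi}n\int_\R(1+x^2)\,u(x)\,dx.
\end{equation}
We bound this integral uniformly in $n$. Every point of $[Y,Y+Z)$ has absolute value at most $|Y|+Z$, so \eqref{eq:J} yields
\begin{equation}\label{eq:mom}
\int_\R|x|\,J_P(x)\,dx\le a\big(\langle|x|,P\rangle+\E Z^2\big),\qquad
\int_\R(1+x^2)J_P(x)\,dx\le a\big(1+2\langle x^2,P\rangle+2\,\E Z^3\big).
\end{equation}
For $s\le T$ we have $x_i(s)^2\le x_i(0)^2+\int2|x|\,\ind[x_i(0)\le x<x_i(T)]\,dx$. We average over $i$, take expectations, and use the first bound of \eqref{eq:mom} with $\E\langle|x|,\mu_n(s)\rangle\le\sqrt V+aT$ to get
\[
\E\langle x^2,\mu_n(s)\rangle\le V+2\int_\R|x|\,u(x)\,dx\le V+2aT\big(\sqrt V+aT+(\E Z^3)^{2/3}\big)=:V'.
\]
By the second bound of \eqref{eq:mom}, the integral in \eqref{eq:L2} is at most $aT(1+2V'+2\,\E Z^3)$. The first claim now follows from \eqref{eq:final} and \eqref{eq:split}.

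For the second claim, let $\mu_n'$ be an independent copy of $\mu_n$ with the same deterministic starting configuration, and let $m_n'$ be its center of mass. Lemma \ref{lem:stab} is valid for any choice of the measure $\nu$ in \eqref{eq:defect}. We choose $\mu_n(0)$, so that $\Delta_T(\mu_n)\le\|M_n^*\|$, and likewise for the copy. By \eqref{eq:val} and \eqref{eq:stab},
\[
\Var m_n(t)=\frac12\E\big((m_n(t)-m_n'(t))^2\big)\le\frac12\E\big(d_1(\mu_n(t),\mu_n'(t))^2\big)\le2e^{2cT}\,\E\big(\|M_n^*\|^2\big)\le\frac Cn.\qedhere
\]
\end{proof}

\end{document}
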